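# Nearly Kähler structures as critical points of the Nijenhuis volume: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verbitsky proved that a compact almost complex 6-manifold with nondegenerate Nijenhuis tensor and a Hermitian connection with skew torsion is critical for the Nijenhuis volume exactly when it is nearly Kähler. We give a short, self-contained proof based on the Leibniz rule, $d^2=0$ and Stokes' theorem. The same computation, with one more use of Stokes' theorem, replaces the torsion hypothesis by a weaker, open condition.

## 1. Introduction

Let $(M,I)$ be a compact almost complex 6-manifold without boundary, oriented by $I$. Its Nijenhuis tensor is
$$\mathcal N:\Lambda^2T^{1,0}\to T^{0,1},\qquad \mathcal N(x,y)=[x,y]^{0,1}.$$
It is *nondegenerate* if it is an isomorphism at every point. The product of its determinant with the conjugate determinant is a 6-form $\mathrm{Vol}_I$, written out in (2) below. Put
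$$\Psi(I)=\int_M\mathrm{Vol}_I .$$
As in [V, §1.1 and §5.1], $I$ is *critical* if $\frac{d}{dt}\big|_{t=0}\Psi(I_t)=0$ for every smooth family of almost complex structures with $I_0=I$.

A Hermitian metric $g$, with Hermitian form $\omega=g(I\cdot,\cdot)$ and Levi-Civita connection $\nabla$, is *nearly Kähler* if $\nabla\omega$ is totally skew.

**Theorem 1** (Verbitsky [V, Theorem 2.2]). *Suppose that $\mathcal N$ is nondegenerate and that some Hermitian metric on $(M,I)$ admits a Hermitian connection with totally skew torsion. Then $I$ is critical for $\Psi$ if and only if $(M,I)$ admits a nearly Kähler metric.*

### Previous work

Verbitsky's proof starts from the Friedrich–Ivanov theorem on skew torsion [FI] and the Kodaira–Spencer linearisation of the Nijenhuis tensor. It derives the $SU(3)$ structure equations at a critical point. It then recovers the nearly Kähler condition through the $G_2$-structure on the cone, the Fernández–Gray theorem and a conformal change of connection. This last implication was already known; see [H].

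Independently, Bryant [B] introduced a two-parameter family of functionals containing $\Psi$. He computed their Euler–Lagrange equations with Poincaré–Cartan forms on a prolonged coframe bundle. He also proved related results, including that nearly Kähler structures are critical. These are the two approaches I know of.

### What is new

The proof below never computes the linearisation of the Nijenhuis tensor. Only its trace matters, and in any coframe that trace is the coefficient of an exterior product $\Omega\wedge d\omega$. The first variation therefore follows from the Leibniz rule and Stokes' theorem.

Both implications then follow from one observation about a $(0,1)$-form $\gamma$ attached to the normalised metric:

- criticality means $\bar\partial\omega=-\gamma\wedge\omega$;
- a nearly Kähler metric gives $\bar\partial\omega=+\gamma\wedge\omega$;
- $d^2=0$ gives $\omega\wedge\bar\partial\omega=\frac12\gamma\wedge\omega^2$, so either equation forces $\gamma=0$ and $\bar\partial\omega=0$.

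The proof occupies §§2–3 and invokes none of the results above. The optional §4 proves a stronger theorem, which I have not seen in the literature.

The matrix notation is Bryant's. The Lemma in §2 is standard [GH, FI], and we include its proof. Applying $d^2=0$ to an $SU(3)$-structure is a familiar device (see [CS]), and integrating $\Omega\wedge d\omega$ is in the spirit of Hitchin's variational principle [H].

## 2. Notation and a standard lemma

Tensors are extended complex multilinearly. The operators $\partial$ and $\bar\partial$ are the components of $d$ of bidegrees $(1,0)$ and $(0,1)$.

Given a local coframe $\theta=(\theta^1,\theta^2,\theta^3)$ of $(1,0)$-forms, put $\Theta_k=\theta^l\wedge\theta^m$ for $(k,l,m)$ a cyclic permutation of $(1,2,3)$. Set
$$\omega=i\sum_j\theta^j\wedge\bar\theta^j,\qquad \Omega=\theta^1\wedge\theta^2\wedge\theta^3,\qquad \mu=i\,\Omega\wedge\bar\Omega .$$
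Thus $\omega$ is the Hermitian form of the metric for which $\theta$ is unitary, and $\mu$ is a positive volume form. Also $\Omega\wedge\omega=0$ and $\frac12\omega^2=\sum_j\Theta_j\wedge\bar\Theta_j$. In particular, multiplication by $\omega^2$ is injective on 1-forms.

The Nijenhuis tensor is recorded by the matrix $N$ defined by
$$(d\theta^j)^{0,2}=\sum_kN_{jk}\bar\Theta_k,\qquad\text{equivalently}\qquad \mathcal N(e_l,e_m)=-\sum_j\bar N_{jk}\,\bar e_j, \tag{1}$$
where $(e_j)$ is the dual frame and $(k,l,m)$ is cyclic. Up to an irrelevant universal constant, the definition of $\mathrm{Vol}_I$ reads
$$\mathrm{Vol}_I=|\det N|^2\mu. \tag{2}$$
This is independent of the coframe, because a change $\theta\mapsto A\theta$ gives
$$N\mapsto(\det\bar A)^{-1}ANA^\dagger,\qquad A^\dagger=\bar A^{\mathsf T}. \tag{3}$$
The Leibniz rule and (1) give, for every almost complex structure and every such coframe,
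$$(d\omega)^{0,3}=i(\operatorname{tr}N)\,\bar\Omega,\qquad (d\Omega)^{2,2}=\sum_{j,k}N_{jk}\,\Theta_j\wedge\bar\Theta_k. \tag{4}$$

Call a Hermitian metric $g$ *admissible* if the tensor
$$\rho(x,y,z)=g([x,y],z)=g(\mathcal N(x,y),z)$$
on $T^{1,0}$ is totally skew. This condition is conformally invariant. By (1), it says that $N$ is a scalar matrix in a unitary coframe.

**Lemma.** *Let $g$ be a Hermitian metric with Hermitian form $\omega$.*

*(a) If $g$ has a Hermitian connection with totally skew torsion, then $g$ is admissible.*

*(b) The metric $g$ is nearly Kähler if and only if it is admissible and $\bar\partial\omega=0$.*

*Proof.* Let $x,y,z$ be vector fields of type $(1,0)$.

(a) A Hermitian connection preserves the $g$-isotropic bundle $T^{1,0}$. Hence its torsion $T$ satisfies $g(T(x,y),z)=-\rho(x,y,z)$.

(b) Put $B(X,Y,Z)=(\nabla_X\omega)(Y,Z)=g((\nabla_XI)Y,Z)$. This is skew in $Y,Z$, and its cyclic sum is $d\omega$. Since $(\nabla_XI)y=2i(\nabla_Xy)^{0,1}$, we have $B(X,y,\bar z)=0$ and $B(X,y,z)=2i\,g(\nabla_Xy,z)$. Therefore
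$$d\omega(\bar x,y,z)=B(\bar x,y,z),\qquad 2i\rho(x,y,z)=B(x,y,z)-B(y,x,z).$$
If $B$ is totally skew, these formulas show that $\partial\omega=0$, equivalently $\bar\partial\omega=0$, and that $\rho$ is totally skew.

Conversely, if $\bar\partial\omega=0$, all components of $B$ of mixed type vanish. If also $\rho$ is totally skew, putting $z=y$ in the second formula gives $B(y,y,x)=0$. So $B$ is totally skew on $T^{1,0}$, and by conjugation on $T^{0,1}$. ∎

## 3. Proof of Theorem 1

Assume that $\mathcal N$ is nondegenerate. Steps 1 and 2 apply to any admissible metric $g_0$. By part (a) of the Lemma, one exists.

### Step 1. Normalisation

In a $g_0$-unitary coframe, $N=\lambda\,\mathrm{Id}$ with $\lambda\ne0$. By (3), $|\lambda|$ is a global function, and the change $\theta\mapsto re^{i\phi}\theta$ multiplies $N$ by $r^{-1}e^{3i\phi}$. So the admissible metric $g=|\lambda|^2g_0$ has local unitary coframes with
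$$N=\mathrm{Id}.$$
We use only these coframes. By (3), any two differ by an $SU(3)$-valued function, so $\omega$ and $\Omega$ are globally defined. Formula (4) becomes
$$(d\omega)^{0,3}=3i\bar\Omega,\qquad d\Omega=\gamma\wedge\Omega+\tfrac12\omega^2, \tag{5}$$
where the $(0,1)$-form $\gamma$ is defined by $\bar\partial\Omega=\gamma\wedge\Omega$.

The $(2,3)$-part of $0=d^2\Omega=d\gamma\wedge\Omega-\gamma\wedge d\Omega+\omega\wedge d\omega$ is
$$\omega\wedge\bar\partial\omega=\tfrac12\gamma\wedge\omega^2.$$
Since multiplication by $\omega^2$ is injective on 1-forms, for either choice of sign we get
$$\bar\partial\omega=\pm\gamma\wedge\omega\quad\Longleftrightarrow\quad\gamma=0\ \text{ and }\ \bar\partial\omega=0. \tag{6}$$

### Step 2. The first variation

Let $I_t$ be a family with $I_0=I$, and let a dot denote the derivative at $t=0$. For small $t$, the forms
$$\theta_t^j=\tfrac12(\theta^j-i\,\theta^j\circ I_t)$$
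are a $(1,0)$-coframe for $I_t$. Let $\omega_t,\Omega_t,\mu_t,N_t$ be the associated objects. The transition functions do not depend on $t$, so $\omega_t$ and $\Omega_t$ are global.

Since $\dot I$ anticommutes with $I$, each $\dot\theta^j=-\frac i2\theta^j\circ\dot I$ has type $(0,1)$. Hence $\dot\Omega=\sum\dot\theta^j\wedge\Theta_j$ has type $(2,1)$, and $\dot\omega$ has type $(2,0)+(0,2)$. In particular $\dot\mu=0$ and $\omega^2\wedge\dot\omega=0$.

By (4),
$$\Omega_t\wedge d\omega_t=(\operatorname{tr}N_t)\,\mu_t .$$
The derivative of the determinant at the identity is the trace. So (2) and Stokes' theorem give
$$\dot\Psi=2\operatorname{Re}\int_M(\operatorname{tr}\dot N)\,\mu
=2\operatorname{Re}\frac{d}{dt}\Big|_{0}\int_M\Omega_t\wedge d\omega_t
=2\operatorname{Re}\int_M\bigl(\dot\Omega\wedge d\omega+d\Omega\wedge\dot\omega\bigr).$$
By (5) and the derivative of the identity $\Omega_t\wedge\omega_t=0$,
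$$d\Omega\wedge\dot\omega=\gamma\wedge\Omega\wedge\dot\omega=-\gamma\wedge\dot\Omega\wedge\omega=\dot\Omega\wedge\gamma\wedge\omega .$$
Therefore
$$\dot\Psi=2\operatorname{Re}\int_M\dot\Omega\wedge(\bar\partial\omega+\gamma\wedge\omega). \tag{7}$$

Every endomorphism $K$ anticommuting with $I$ occurs as $\dot I$: take $I_t=I\exp(-tIK)$. The map $K\mapsto\dot\Omega$ is a bundle isomorphism onto $\Lambda^{2,1}$, since both sides correspond to arbitrary triples $(\dot\theta^j)$ of $(0,1)$-forms. The wedge pairing of $\Lambda^{2,1}$ with $\Lambda^{1,2}$ is nondegenerate, so
$$I\text{ is critical}\quad\Longleftrightarrow\quad\bar\partial\omega=-\gamma\wedge\omega. \tag{8}$$

### Step 3. The two implications

If $I$ is critical, then $\bar\partial\omega=0$ by (8) and (6). By the Lemma, $g$ is nearly Kähler.

Conversely, suppose that $(M,I)$ has a nearly Kähler metric. It is admissible, so we may take it as $g_0$. Its Hermitian form is then $f\omega$ with $f>0$, and $\bar\partial(f\omega)=0$ by the Lemma. Since $f\omega$ is real, (5) gives
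$$d(f\omega)=3if(\bar\Omega-\Omega).$$
Apply $d$ and take the $(3,1)$-part. This gives $(\bar\partial f+f\gamma)\wedge\Omega=0$, so $\bar\partial f=-f\gamma$. Thus
$$0=\bar\partial(f\omega)=f(\bar\partial\omega-\gamma\wedge\omega).$$
By (6), $\gamma=0$ and $\bar\partial\omega=0$. By (8), $I$ is critical. ∎

**Remark.** The term $\gamma\wedge\omega$ in (7) does not appear in the first variation formula of [V, Claim 5.4]. By (6), it does not change which structures in Theorem 1 are critical.

## 4. Replacing the torsion hypothesis by an open condition

Extend $\mathcal N$ by conjugation to a map $\Lambda^2T^{0,1}\to T^{1,0}$. For $x\in T^{1,0}$, put
$$h(x)=-\operatorname{tr}_{T^{1,0}}\bigl(y\mapsto\mathcal N(\bar x,\mathcal N(x,y))\bigr).$$
Up to a positive constant, this is the Hermitian form corresponding to Bryant's canonical $(1,1)$-form [B, §2.1]. By (1), in every coframe,
$$h(e_1)=2\operatorname{Re}(N_{22}\bar N_{33})-|N_{23}|^2-|N_{32}|^2, \tag{9}$$
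and cyclically for $e_2,e_3$.

Under the hypotheses of Theorem 1, Step 1 gives $h(x)=2g(x,\bar x)$, so $h$ is positive definite. Positivity of $h$ is a $C^1$-open condition on $I$, and it is all that is needed.

**Theorem 2.** *Let $(M,I)$ be a compact almost complex 6-manifold with $h$ positive definite. Then $I$ is critical for $\Psi$ if and only if $(M,I)$ admits a nearly Kähler metric.*

*Proof.* **A normal form.** We first show that at each point there is a coframe with
$$N=\operatorname{diag}(n_1,n_2,n_3),\qquad |n_j|=1,\qquad n_1n_2n_3=1,\qquad\operatorname{Re}(n_j\bar n_k)>0. \tag{10}$$
Such a normal form is noted in [B, §2.2].

By (9), $N_{22}\neq0$ in every coframe. By (3), $vNv^\dagger\ne0$ for every nonzero row vector $v$. The Toeplitz–Hausdorff theorem [HJ, Chapter 1] states that the compact set $\{vNv^\dagger:|v|=1\}\subset\mathbb C$ is convex. As this set omits $0$, some multiple $e^{i\phi}N$ equals $P+iQ$ with $P,Q$ Hermitian and $P$ positive definite.

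Diagonalising the Hermitian forms $P$ and $Q$ simultaneously makes $N$ diagonal and invertible. A scalar change of coframe gives $\det N=1$. The change $A=\operatorname{diag}(|n_j|^{-1/2})$ then gives $|n_j|=1$. The inequalities in (10) follow from (9).

In particular $\mathcal N$ is nondegenerate, so Step 3 proves the "if" part. From now on, suppose that $I$ is critical.

**The Euler–Lagrange equation.** Use smooth local coframes with $\det N=1$, which exist by scalar rescaling. Put
$$\sigma=i\sum_{j,k}(N^{-1})_{kj}\,\theta^j\wedge\bar\theta^k,\qquad\tau=\operatorname{tr}(N^{-1}N^\dagger).$$
By (3), two such coframes differ by a matrix whose determinant $\delta$ satisfies $\delta^3=1$. So $\delta$ is locally constant, and $(\Omega,\sigma,\tau)$ changes to $(\delta\Omega,\bar\delta\sigma,\delta\tau)$.

In the normal form (10),
$$\sigma=i\sum_j\bar n_j\,\theta^j\wedge\bar\theta^j,\qquad\tfrac12\sigma^2=\sum_jn_j\,\Theta_j\wedge\bar\Theta_j,\qquad\tau=\sum_j\bar n_j^2.$$
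Thus multiplication by $\sigma^2$ is injective on 1-forms. Defining $\gamma$ as before, we get from (1) and (4)
$$(d\sigma)^{0,3}=3i\bar\Omega,\qquad(d\sigma)^{3,0}=-i\tau\Omega,\qquad d\Omega=\gamma\wedge\Omega+\tfrac12\sigma^2. \tag{11}$$

Repeat Step 2 with $\sigma_t=i\sum(N^{-1})_{kj}\theta_t^j\wedge\bar\theta_t^k$ in place of $\omega_t$, holding $N^{-1}$ fixed. We have
$$\Omega_t\wedge d\sigma_t=\operatorname{tr}(N^{-1}N_t)\,\mu_t,\qquad\Omega_t\wedge\sigma_t=0,\qquad\sigma^2\wedge\dot\sigma=0 .$$
The factors $\delta$ and $\bar\delta$ cancel in $\Omega\wedge\dot\sigma$ and in each integrand below, so these forms are global. Hence
$$\dot\Psi=2\operatorname{Re}\int_M\operatorname{tr}(N^{-1}\dot N)\,\mu
=2\operatorname{Re}\int_M\bigl(\dot\Omega\wedge d\sigma+d\Omega\wedge\dot\sigma\bigr)
=2\operatorname{Re}\int_M\dot\Omega\wedge(\bar\partial\sigma+\gamma\wedge\sigma).$$
Criticality gives $\bar\partial\sigma=-\gamma\wedge\sigma$, while the $(2,3)$-part of $d^2\Omega=0$ gives $\sigma\wedge\bar\partial\sigma=\frac12\gamma\wedge\sigma^2$. So $\gamma=0$ and $\bar\partial\sigma=0$.

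Put $\beta=\partial\sigma$. From (11) and the $(3,2)$-part of $d^2\Omega=0$, we obtain
$$d\sigma=3i\bar\Omega-i\tau\Omega+\beta,\qquad\sigma\wedge\beta=0. \tag{12}$$

**A sign argument.** At a point, use the normal form (10) and write $\beta=\sum n_js_{jk}\,\Theta_j\wedge\bar\theta^k$. Then
$$0=\sigma\wedge\beta=i\sum_{j,k}s_{jk}\,\Omega\wedge\bar\theta^j\wedge\bar\theta^k,$$
so $s_{jk}=s_{kj}$. Consequently
$$i\beta\wedge\bar\beta=-\sum_{j,k}n_j\bar n_k\,s_{jk}\bar s_{kj}\,\mu=-\sum_{j,k}\operatorname{Re}(n_j\bar n_k)\,|s_{jk}|^2\mu\le0 .$$
The form $\sigma\wedge d\bar\sigma$ is global, so Stokes' theorem and (12) give
$$0=\int_M i\,d\sigma\wedge d\bar\sigma=\int_M\Bigl((|\tau|^2-9)\,\mu+i\beta\wedge\bar\beta\Bigr).$$
Since $|\tau|=|\sum\bar n_j^2|\le3$, both terms are nonpositive. Hence $|\tau|=3$ everywhere, and $n_1^2=n_2^2=n_3^2$.

By (10), the $n_j$ all equal one cube root of unity $\zeta$. Then $\tau=3\bar\zeta^2=3\zeta$ is continuous with finitely many values, so it is locally constant. The global form $\omega=\frac13\tau\sigma$ therefore satisfies $\bar\partial\omega=0$.

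In the normal form at any point, $\omega=i\sum\theta^j\wedge\bar\theta^j$ and $N=\zeta\,\mathrm{Id}$. So $\omega$ is the Hermitian form of an admissible metric. By the Lemma, this metric is nearly Kähler. ∎

In particular, the almost complex structure of a compact nearly Kähler 6-manifold with nondegenerate Nijenhuis tensor has a $C^1$-neighbourhood in which every critical point of $\Psi$ is nearly Kähler.

## References

Section and theorem numbers for [B] and [V] refer to the arXiv versions.

[B] R. L. Bryant, *On the geometry of almost complex 6-manifolds*, Asian J. Math. **10** (2006), 561–605; arXiv:math/0508428.

[CS] S. Chiossi and S. Salamon, *The intrinsic torsion of $SU(3)$ and $G_2$ structures*, in Differential Geometry, Valencia 2001, World Scientific, 2002, 115–133.

[FI] T. Friedrich and S. Ivanov, *Parallel spinors and connections with skew-symmetric torsion in string theory*, Asian J. Math. **6** (2002), 303–335; arXiv:math/0102142.

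[GH] A. Gray and L. M. Hervella, *The sixteen classes of almost Hermitian manifolds and their linear invariants*, Ann. Mat. Pura Appl. **123** (1980), 35–58.

[H] N. Hitchin, *Stable forms and special metrics*, Contemp. Math. **288** (2001), 70–89.

[HJ] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis*, Cambridge University Press, 1991.

[V] M. Verbitsky, *An intrinsic volume functional on almost complex 6-manifolds and nearly Kähler geometry*, Pacific J. Math. **235** (2008), 323–344; arXiv:math/0507179.
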